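# Combinatorial telescoping without remainder: finite Rogers–Selberg identities and the syzygies of jets of a fat point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Hou and Sun gave a combinatorial telescoping that reduces Watson's identity, which has modulus 5, to a recurrence. We construct a telescoping that leaves no recurrence to solve: the objects that survive are the Rogers–Ramanujan–Gordon partitions themselves. It works for every modulus $2m+1$, every residue, and for overpartitions. It also has a cut-off parameter $L$, which gives new finite forms of the Rogers–Selberg identity and an exact description of the error of every truncation. We use it to find the Hilbert series, a monomial basis and all bigraded Betti numbers of every jet scheme of $x^m=0$ for $m\ge3$. These were previously known for $m=2$.

## 1. Previous results

Write $(x)_k=(x;q)_k$. The Gaussian binomial ${N\brack k}$ is zero unless $0\le k\le N$, and ${\infty\brack k}=1/(q)_k$. Throughout, $1\le i\le m$ are integers and
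$$E(k)=(2m+1)\binom{k+1}{2}-ik .$$

**Telescoping.** Chen, Hou and Sun [CHS] consider Watson's identity
$$\sum_{k\ge0}(-1)^k\frac{1-aq^{2k}}{(q)_k(aq^k)_\infty}a^{2k}q^{k(5k-1)/2}=\sum_{n\ge0}\frac{a^nq^{n^2}}{(q)_n}. \tag{1}$$
They interpret the coefficient of $a^n$ in the unsigned $k$-th summand by a set $P_{n,k}$. Their main theorem is a weight-preserving bijection
$$P_{n,k}\longrightarrow(\{n\}\times P_{n,k})\sqcup(\{2n-1\}\times P_{n-1,k})\sqcup H_{n,k}\sqcup H_{n,k+1}. \tag{2}$$
The first two sets on the right do not cancel. They give a recurrence, which is then solved algebraically. Sylvester's identity is treated by a separate bijection. The method was later adapted to positive sums [CDM] and multiple sums [DHM], with applications to Andrews' parity identities.

**Higher moduli.** The extension of (1) to modulus $2m+1$ is the Rogers–Selberg identity [A1, Ch. 7]:
$$\sum_{k\ge0}(-1)^ka^{mk}q^{E(k)}\frac{1-a^iq^{(2k+1)i}}{(q)_k(aq^{k+1})_\infty}=\sum_\lambda a^{\ell(\lambda)}q^{|\lambda|}. \tag{3}$$
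Here $\lambda$ runs over Gordon's partitions, whose multiplicities satisfy $e_1<i$ and $e_p+e_{p+1}<m$. Combinatorial proofs of the one-variable identities for higher moduli include those of Gordon [G], Bressoud–Zeilberger [BZ] and Boulet [Bo]. Andrews' series $H_{m,i}$ [A1, Ch. 7] has one more parameter and underlies the overpartition versions [Lo, CSS].

**Jets.** The series (3) is also the Hilbert series of the arc space of $x^m=0$ when $i=m$; see Feigin–Stoyanovsky [FS] and Bruschek–Mourtada–Schepers [BMS]. Jets of finite order are harder, because the defining equations are no longer a Gröbner basis. For $m=2$, Bai, Gorsky and Kivinen [BGK] found the Hilbert series, a Gröbner basis and the Betti numbers. This proved a finite form of (1) conjectured by Gorsky, Oblomkov and Rasmussen [GOR]. I know of no corresponding result for $m\ge3$.

## 2. New results

### 2.1 The telescoping

An *overpartition* $\lambda$ has, for each $p\ge1$, some number $e_p\ge0$ of plain parts $p$ and $\varepsilon_p\in\{0,1\}$ overlined parts $p$. Let $|\lambda|$ be its size, $\ell(\lambda)$ its number of parts and $o(\lambda)$ its number of overlined parts. Partitions are the overpartitions with $o(\lambda)=0$.

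Define the *heights* of $\lambda$ by
$$s_{-1}=0,\qquad s_0=i,\qquad s_p=s_{p-1}+m-e_p-\varepsilon_p\quad(p\ge1).$$
A *letter* is an element of $\mathbb Z\times\{0,1\}$. The *word* of $\lambda$ is the sequence of letters $(s_p,\varepsilon_p)_{p\ge1}$. It determines $\lambda$.

The index $0$ is *bad* if $e_1\ge i$. An index $p\ge1$ is *bad* if $e_p+\varepsilon_p+e_{p+1}\ge m$. Put $\rho(\lambda)=s_p$ for the least bad index $p$, and $\rho(\lambda)=\infty$ if there is none. For integers $L\ge0$ let
$$\overline G_i(L)=\{\lambda:\rho(\lambda)>L\},\qquad\text{and let}\qquad \overline G_i(\infty)=\{\lambda:\rho(\lambda)=\infty\}.$$
Let $G_i(L)$ be the set of partitions in $\overline G_i(L)$. Thus $G_i(\infty)$ is Gordon's set.

Fix $0\le L\le\infty$. A *$k$-chain* is a sequence of letters $v=((u_1,\delta_1),\dots,(u_k,\delta_k))$ such that, with $c_0=L$ and $c_r=u_r+\delta_r-m-1$,
$$u_r\le c_{r-1}\quad\text{and}\quad c_r\ge0\qquad(1\le r\le k).$$
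Put $c(v)=c_k$. For a $k$-chain $v$ and an overpartition $\lambda$, define
$$w(v;\lambda)=a^{mk+\ell(\lambda)}\;b^{\,o(\lambda)+\sum\delta_r}\;q^{|\lambda|+k\ell(\lambda)+\sum u_r+m\binom{k+1}2-ik}.$$
The weight of a set is the sum of the weights of its elements. With $v$ ranging over $k$-chains, let
$$P_k=\{(v;\lambda): e_1(\lambda)<i\ \text{ or }\ c(v)<i\},\qquad H_k=\{(v;\lambda):\lambda\in\overline G_i(c(v))\}.$$
Then $H_k\subseteq P_k$, because $e_1\ge i$ forces $\rho=i$. Also $H_0=\overline G_i(L)$.

**Theorem A.** *Let $1\le i\le m$, $0\le L\le\infty$ and $k\ge0$. Given $(v;\lambda)\in P_k\setminus H_k$, delete the letter at the least bad index from the word of $\lambda$ and append it to $v$. This is a weight-preserving bijection $P_k\setminus H_k\to H_{k+1}$. Together with the identity on $H_k$, it gives a weight-preserving bijection*
$$P_k\longrightarrow H_k\sqcup H_{k+1}. \tag{4}$$
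*Moreover,*
$$w(P_k)=a^{mk}q^{E(k)}\frac{(-abq^{k+1})_\infty}{(aq^{k+1})_\infty}\Big(D_k(L)-a^iq^{(2k+1)i}D_k(L-i)\Big), \tag{5}$$
*where*
$$D_k(L)=\sum_{j=0}^k b^jq^{\binom j2-jk}{k\brack j}{L-mk+j\brack k}.$$

The map moves a single letter. So it preserves the whole multiset of letters, in addition to the weight.

**Corollary A.** *For every $n\ge0$,*
$$\sum_{\lambda\in\overline G_i(L)}a^{\ell(\lambda)}b^{o(\lambda)}q^{|\lambda|}-\sum_{k<n}(-1)^kw(P_k)=(-1)^nw(H_n). \tag{6}$$
*Hence the partial sums are alternately upper and lower bounds, coefficient by coefficient. Put $g_i(L;a)=\sum_{\lambda\in G_i(L)}a^{\ell(\lambda)}q^{|\lambda|}$. Taking $b=0$ and $n\to\infty$ gives*
$$g_i(L;a)=\sum_{k\ge0}\frac{(-1)^ka^{mk}q^{E(k)}}{(aq^{k+1})_\infty}\left({L-mk\brack k}-a^iq^{(2k+1)i}{L-i-mk\brack k}\right). \tag{7}$$

The following known identities are special cases of (6) as $n\to\infty$.

| Parameters | Identity |
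|---|---|
| $m=i=1$, $b=0$, $L=\infty$ | Sylvester's identity |
| $m=2$, $i=1$, $b=0$, $L=\infty$, $a\mapsto a/q$ | Watson's identity (1) |
| $b=0$, $L=\infty$ | the Rogers–Selberg identity (3) |
| $L=\infty$ | the overpartition interpretation of Andrews' $H_{m,i}(-b/q;aq;q)$ |
| $m=i=2$, $b=0$, $L$ finite | the Hilbert series formula of [BGK], via Theorem B |

In the Watson case, our $P_k$ is in explicit bijection with the set $\bigcup_nP_{n,k}$ of [CHS]; see §3.3. So (4) improves (2) on the original objects, using different sets $H_k$. The uncancelled part is now empty for $k\ge1$, and for $k=0$ it is the set of Rogers–Ramanujan partitions.

### 2.2 Jets and syzygies

Let $\Bbbk$ be a field of characteristic zero and $S=\Bbbk[x_1,x_2,\dots]$. Give $x_p$ the bidegree $aq^p$. Define $f_r\in S$, of bidegree $a^mq^{m+r}$, by
$$X(z)=\sum_{p\ge1}x_pz^{p-1},\qquad X(z)^m=\sum_{r\ge0}f_rz^r .$$
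Put
$$J_i(L)=\begin{cases}(x_1^i,f_0,\dots,f_{L-i}),& i\le L\le\infty,\\ 0,&0\le L<i,\end{cases}\qquad M_i(L)=S/J_i(L).$$
The $N$-th jet scheme of $x^m=0$ has coordinate ring
$$R_N=\Bbbk[x_1,\dots,x_{N+1}]/(f_0,\dots,f_N).$$
We have $M_m(N+m)=R_N[x_{N+2},x_{N+3},\dots]$, so these two rings have the same Betti numbers over their respective polynomial rings.

**Theorem B.** *For $1\le i\le m$ and $0\le L\le\infty$, the monomials $\prod_px_p^{e_p(\lambda)}$ with $\lambda\in G_i(L)$ form a basis of $M_i(L)$. Hence its Hilbert series is (7).*

**Theorem C.** *Let $m\ge3$, $1\le i\le m$ and $0\le L\le\infty$. With $t$ marking homological degree, the Hilbert series of $\operatorname{Tor}^S(M_i(L),\Bbbk)$ is*
$$U_i(L;a)=\sum_{k\ge0}t^ka^{mk}q^{E(k)}(-taq)_k\left({L-mk\brack k}+t\,a^iq^{(2k+1)i}{L-i-mk\brack k}\right). \tag{8}$$
*In particular, $R_N$ has projective dimension $\lceil\frac N{m+1}\rceil+\lfloor\frac N{m+1}\rfloor+1$. In the standard grading its regularity is $(m-1)(\lfloor\frac N{m+1}\rfloor+1)$.*

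Setting $t=-1$ in (8) and dividing by $(aq)_\infty$ gives (7) term by term. So the terms of the Rogers–Selberg series count the generators of a minimal free resolution.

**What is new.** To my knowledge the following are new:

- the remainder-free telescoping (4), already in the Watson case, and the error formula (6);
- the resulting identities for finite $L$ when $m\ge3$, and their overpartition extensions;
- Theorem B for finite $L$ and $m\ge3$;
- Theorem C.

The identities in the table, and Theorem B for $L=\infty$ or $m\le2$, are not claimed as new.

**Borrowed ideas.** Moving a letter between two words with complementary adjacency rules is a classical device, familiar from the Carlitz–Scoville–Vaughan theorem [CSV]. Alternating bounds in one variable go back to Andrews' partition sieves [A2]. The shift $\sigma$, the relation (14) and the two exact sequences of §4 extend constructions made for $m=2$ in [BGK]. Our proofs of exactness and minimality differ from theirs.

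## 3. Proof of Theorem A

### 3.1 Deleting a letter

Put $\varepsilon_0=0$. A sequence of letters is the word of an overpartition exactly when
$$s_p+\varepsilon_p\le s_{p-1}+m \tag{9}$$
for all $p\ge1$, and $\varepsilon_p=0$, $s_p=s_{p-1}+m$ for all large $p$. Inequality (9) also holds at $p=0$. By the definition of the heights, an index $p\ge0$ is bad exactly when
$$s_{p+1}+\varepsilon_{p+1}\le s_{p-1}+m .$$
So $p\ge1$ is bad exactly when deleting the $p$-th letter leaves the word of an overpartition.

If $r\ge0$ is not bad, then
$$s_{r+1}\ge s_{r-1}+m+1-\varepsilon_{r+1}\ge s_{r-1}+m\ge s_r .$$
Therefore
$$0=s_{-1}\le s_0\le\dots\le s_p\qquad\text{if no index below $p$ is bad.} \tag{10}$$
If the least bad index $p$ is positive, then $p-1$ is not bad, and so
$$s_p+\varepsilon_p\ge s_{p-2}+m+1\ge m+1. \tag{11}$$

**Lemma 1.** *Let $(u,\delta)$ be a letter with $c:=u+\delta-m-1\ge0$. Consider the overpartitions whose least bad index is positive and carries the letter $(u,\delta)$. Deleting that letter is a bijection $\lambda\mapsto\nu$ from this set onto $\overline G_i(c)$, and*
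$$\ell(\lambda)=\ell(\nu)+m,\qquad o(\lambda)=o(\nu)+\delta,\qquad |\lambda|=|\nu|+\ell(\nu)+u+m-i .$$

*Proof.* Let $p\ge1$ be the least bad index of $\lambda$. By (11) and (9),
$$s_{p-2}\le c<s_{p-1}.$$
The words of $\lambda$ and $\nu$ agree up to index $p-1$. So, by (10), $p-1$ is the least index at which the height of $\nu$ exceeds $c$. Thus $\nu$ determines $p$, and the map is injective.

No index below $p-1$ is bad for $\nu$, since this depends only on the letters up to index $p-1$. Applying (10) to $\nu$ gives $\rho(\nu)\ge s_{p-1}>c$. Hence $\nu\in\overline G_i(c)$.

Conversely, let $\nu\in\overline G_i(c)$ have word $(s'_r,\varepsilon'_r)$. Let $p-1$ be the least index with $s'_{p-1}>c$. It exists because the heights tend to infinity, and $p\ge1$ because $s'_{-1}=0\le c$. Insert $(u,\delta)$ as the new $p$-th letter. The two new instances of (9) hold:
$$u+\delta=c+m+1\le s'_{p-1}+m,$$
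$$s'_p+\varepsilon'_p\le s'_{p-2}+2m\le c+2m\le u+m .$$
So we obtain the word of an overpartition $\lambda$. Its least bad index is $p$, for three reasons:

- No index below $p-1$ is bad, since otherwise $\rho(\nu)\le c$.
- The index $p-1$ is not bad, since $u+\delta=c+m+1>s'_{p-2}+m$.
- The index $p$ is bad, since $s'_p+\varepsilon'_p\le s'_{p-1}+m$.

This proves surjectivity.

The formula for $o(\lambda)$ is clear. Put $n_r=e_r(\lambda)+\varepsilon_r(\lambda)$. The total multiplicities of the parts of $\nu$ are
$$n_1,\dots,n_{p-1},\ \ n_p+n_{p+1}-m,\ \ n_{p+2},\dots.$$
Hence $\ell(\nu)=\ell(\lambda)-m$. Since $u=i+pm-(n_1+\dots+n_p)$, we also get
$$|\nu|+\ell(\nu)=|\lambda|+(n_1+\dots+n_p)-(p+1)m=|\lambda|-u-m+i .\qquad\blacksquare$$

*Example.* Take $m=3$, $i=2$ and $\lambda=(5,5,4,4,2,1)$. The heights $s_{-1},s_0,\dots$ are $0,2,4,6,9,\mathbf{10},11,14,\dots$, and the least bad index carries the height $10$. Deleting it gives $\nu=(4,2,1)$. The size formula reads $21=7+3+10+3-2$.

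### 3.2 The bijection and the generating function

A pair $(v;\lambda)$ lies in $P_k\setminus H_k$ exactly when $\lambda$ has a positive least bad index whose letter $(u,\delta)$ satisfies $u\le c(v)$. By (11), this letter also satisfies $u+\delta-m-1\ge0$.

These two inequalities say exactly that appending $(u,\delta)$ to $v$ gives a $(k+1)$-chain $v'$. For each fixed $v'$, Lemma 1 matches the possible $\lambda$ with the elements $\nu\in\overline G_i(c(v'))$. So the map is a bijection onto $H_{k+1}$.

By Lemma 1, the exponents of $a$ and $b$ are preserved. So is the exponent of $q$, because
$$|\lambda|+k\ell(\lambda)=|\nu|+(k+1)\ell(\nu)+u+m(k+1)-i .$$

It remains to prove (5). Let $k\ge1$, and fix $\delta_1,\dots,\delta_k$ with sum $j$. Put
$$\mu_r=u_r-\sum_{h=r}^k(m+1-\delta_h).$$
The chain conditions become
$$L-(m+1)k+j\ge\mu_1\ge\dots\ge\mu_k\ge0 .$$
Furthermore,
$$c(v)=\mu_k,\qquad \sum_r u_r=|\mu|+(m+1)\binom{k+1}2-\sum_h h\delta_h .$$
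The sum of $q^{|\mu|}$ over these $\mu$ is ${L-mk+j\brack k}$. The sum of $q^{-\sum h\delta_h}$ over all $\delta$ with sum $j$ is $q^{\binom j2-jk}{k\brack j}$. Hence the set of all pairs $(v;\lambda)$ has weight
$$a^{mk}q^{E(k)}D_k(L)\frac{(-abq^{k+1})_\infty}{(aq^{k+1})_\infty}.$$

The pairs outside $P_k$ are those with $e_1\ge i$ and $\mu_k\ge i$. The first condition contributes a factor $(aq^{k+1})^i$. The second replaces $D_k(L)$ by $q^{ik}D_k(L-i)$. Subtracting gives (5).

For $k=0$, formula (5) holds because $D_0(L)=1$, while $D_0(L-i)$ is $1$ if $L\ge i$ and $0$ otherwise. This proves Theorem A. $\blacksquare$

Taking the alternating sum of $w(P_k)=w(H_k)+w(H_{k+1})$ gives (6). The series $w(H_n)$ is divisible by $a^{mn}$, so we may let $n\to\infty$. This proves Corollary A. $\blacksquare$

### 3.3 The sets of Chen, Hou and Sun

Take $m=2$, $i=1$ and $L=\infty$. Allow only letters with second coordinate $0$, and replace $a$ by $a/q$.

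Let $k\ge1$. Encode $v$ by the conjugate $\mu^*$ of the partition $\mu$ above. Its parts are at most $k$, and exactly $c(v)$ of them equal $k$. Add $k-1$ to every part of $\lambda$ to get $\lambda^*$, whose parts are at least $k$. The weight becomes
$$a^{2k+\ell(\lambda^*)}q^{k(5k-1)/2+|\lambda^*|+|\mu^*|}.$$
Membership in $P_k$ says that $\lambda^*$ and $\mu^*$ do not both contain a part $k$.

Now split each part $2k$ of $\lambda^*$ into a part $k$ of $\lambda^*$ and a part $k$ of $\mu^*$. The inverse operation fuses as many such pairs as possible. We obtain exactly the pairs used in [CHS]: a partition with parts at least $k$ and different from $2k$, and a partition with parts at most $k$.

For $k=0$, subtract $1$ from every part. Then $P_0$ becomes the set of all partitions, and $H_0$ becomes the set of partitions whose parts differ by at least $2$.

## 4. Proof of Theorem B

We bound the Hilbert series from above by one recurrence and from below by another. The telescoping shows that the two bounds agree. From now on only ordinary partitions occur, and $L$ is finite unless stated otherwise. Put $g_0=0$ and $M_0(L)=0$.

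### 4.1 Two recurrences

By (11), a partition has $\rho=i$ if $e_1\ge i$, and $\rho\ge m+1$ otherwise. So $G_i(L)$ is the set of all partitions if $L<i$, and is $\{\lambda:e_1<i\}$ if $i\le L\le m$.

For $L\ge m+1$, the set $G_i(L-1)\setminus G_i(L)$ consists of the partitions with $\rho=L$. Lemma 1 with the letter $(L,0)$ gives
$$g_i(L;a)=g_i(L-1;a)-a^mq^{L+m-i}g_i(L-m-1;aq). \tag{12}$$

For $L\ge i$ we also have a finite form of the classical Rogers–Selberg recurrence:
$$g_i(L;a)=g_{i-1}(L-1;a)+(aq)^{i-1}g_{m+1-i}(L-i;aq). \tag{13}$$
To see this, note that every $\lambda\in G_i(L)$ has $e_1\le i-1$, and consider two cases.

- If $e_1\le i-2$, replacing $i$ by $i-1$ keeps the bad indices and lowers $s_0,s_1,\dots$ by one. These partitions therefore form $G_{i-1}(L-1)$.
- If $e_1=i-1$, then $s_1=m+1$. The sequence $(s_{p+1}-i)_{p\ge-1}$ is the height sequence, for the parameter $m+1-i$, of the partition with multiplicities $e_2,e_3,\dots$. This matches these $\lambda$ with $G_{m+1-i}(L-i)$.

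### 4.2 Two exact sequences

Let $\sigma:S\to S$ be the homomorphism $x_p\mapsto x_{p+1}$. For an ideal $J$ put
$$J^\sigma=(x_1)+\sigma(J)S,\qquad (S/J)^\sigma=S/J^\sigma .$$
Passing from $S/J$ to $(S/J)^\sigma$ replaces $a$ by $aq$ in the Hilbert series.

**Lemma 2.**

1. *If $L\ge i$, then $x_1^{i-1}\,J_{m+1-i}(L-i)^\sigma\subseteq J_i(L)$.*
2. *If $L\ge m+1$, then $f_{L-i}\,J_i(L-m-1)^\sigma\subseteq J_i(L-1)$.*

*Proof.* Put $I_n=(f_0,\dots,f_{n-1})$. Comparing coefficients in $X\cdot(X^m)'=mX'\cdot X^m$ gives
$$\sum_{l=0}^r\big(r-(m+1)l\big)\,x_{l+1}f_{r-l}=0 . \tag{14}$$
Thus $x_1f_r\in I_r$ for $r\ge1$. Consequently
$$x_1^hI_{n+h}\subseteq I_n\qquad(n\ge1,\ h\ge0). \tag{15}$$
We also use the congruence $\sigma(f_r)\equiv f_{r+m}\pmod{x_1}$.

(1) We have $x_1^{i-1}\cdot x_1\in J_i(L)$. If $L\le m$, then $J_{m+1-i}(L-i)=0$ and we are done. If $L\ge m+1$, the remaining generators are $x_2^{m+1-i}$ and the $\sigma(f_r)$ with $r\le L-m-1$.

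Modulo $x_1^i$,
$$\binom m{i-1}x_1^{i-1}x_2^{m+1-i}\equiv f_{m+1-i}\in J_i(L).$$
Also modulo $x_1^i$, and using (15),
$$x_1^{i-1}\sigma(f_r)\equiv x_1^{i-1}f_{r+m}\in x_1^{i-1}I_L\subseteq I_{L-i+1}\subseteq J_i(L).$$

(2) Put $n=L-i\ge1$, so that $J_i(L-1)=(x_1^i)+I_n$. We know that $x_1f_n\in I_n$. If $n\le m$, then $J_i(L-m-1)=0$ and we are done.

Let $n\ge m+1$. The remaining generators are $x_2^i$ and the $\sigma(f_r)$ with $r\le n-m-1$. The latter lie in $(x_1)+I_n$, so they multiply $f_n$ into $I_n$.

To treat $x_2^i$, take $r=n+h$ in (14), with $h\ge1$, and multiply by $x_1^{h-1}$. The terms with $l\ge2$ lie in $x_1^{h-1}I_{n+h-1}\subseteq I_n$. Hence
$$(n+h)\,x_1^hf_{n+h}\equiv-(n+h-m-1)\,x_2\,x_1^{h-1}f_{n+h-1}\pmod{I_n}.$$
Both scalars are nonzero. Using $h=1,\dots,i$, we find that $x_2^if_n$ is congruent modulo $I_n$ to a scalar multiple of $x_1^if_{n+i}$. So $x_2^if_n\in(x_1^i)+I_n$. $\blacksquare$

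By Lemma 2, the following sequences are well defined. They are exact except possibly at the left-hand term.
$$0\to M_{m+1-i}(L-i)^\sigma\xrightarrow{\,x_1^{i-1}\,}M_i(L)\to M_{i-1}(L-1)\to0\qquad(L\ge i), \tag{16}$$
$$0\to M_i(L-m-1)^\sigma\xrightarrow{\,f_{L-i}\,}M_i(L-1)\to M_i(L)\to0\qquad(L\ge m+1). \tag{17}$$

**Proposition 3.** *The Hilbert series of $M_i(L)$ is $g_i(L;a)$, and (16) and (17) are exact.*

*Proof.* We use induction on $L$, for all $i$ at once.

If $L<i$, then $M_i(L)=S$. If $i\le L\le m$, then $M_i(L)=S/(x_1^i)$, because $x_1^{m-r}$ divides $f_r$ for $r\le m$. In these cases the assertions are immediate.

Let $L\ge m+1$, and let $F$ be the Hilbert series of $M_i(L)$. By (16), the induction hypothesis and (13), we have $F\le g_i(L;a)$ coefficientwise. Equality holds exactly when the left map of (16) is injective.

By (17), the induction hypothesis and (12), we have $F\ge g_i(L;a)$. Equality holds exactly when the left map of (17) is injective.

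Hence $F=g_i(L;a)$, and both maps are injective. $\blacksquare$

The basis in Theorem B now follows by induction on $L$. The case $L<i$ is trivial. For $L\ge i$, sequence (16) shows that a basis of $M_i(L)$ consists of the basis monomials of $M_{i-1}(L-1)$ together with the monomials $x_1^{i-1}\sigma(y)$, where $y$ runs over the basis of $M_{m+1-i}(L-i)$. This is the decomposition of $G_i(L)$ used to prove (13).

In any fixed bidegree, $J_i(L)$ and $G_i(L)$ agree with $J_i(\infty)$ and $G_i(\infty)$ for all large $L$. This gives the case $L=\infty$. $\blacksquare$

## 5. Proof of Theorem C

Let $m\ge3$. Write $T_j(M)=\operatorname{Tor}^S_j(M,\Bbbk)$ and $T(M)=\bigoplus_jT_j(M)$. Let $T_j(M)_d$ be the part of $a$-degree $d$. We call the residue of $d-j$ modulo $m-1$ the *row* of $T_j(M)_d$.

The space $T(M)$ is the homology of the Koszul complex $M\otimes\Lambda(\theta_1,\theta_2,\dots)$, with differential $\theta_p\mapsto x_p$. On $M^\sigma$, the variable $x_1$ acts as zero and $x_{p+1}$ acts as $x_p$ does on $M$. Hence, naturally in $M$,
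$$T(M^\sigma)\cong\Lambda(\theta_1)\otimes T(M), \tag{18}$$
where the second factor is regraded by $a\mapsto aq$. In particular, $T(M^\sigma)$ and $T(M)$ occupy the same rows. Also, if $M\to M'$ induces an injection on $T$, then so does $M^\sigma\to M'^\sigma$.

**Lemma 4.** *$T(M_i(L))$ vanishes outside rows $0$ and $i-1$.*

*Proof.* For $L\le m$, the module is $S$ or $S/(x_1^i)$, and the claim is clear. For $L\ge m+1$, sequence (17) gives an exact sequence
$$T_j(M_i(L-1))_d\to T_j(M_i(L))_d\to T_{j-1}(M_i(L-m-1)^\sigma)_{d-m}.$$
All three terms have the same row, so the claim follows by induction. $\blacksquare$

**Lemma 5.** *For $L\ge1$, the natural map $\pi:T(M_i(L-1))\to T(M_i(L))$ is injective.*

*Proof.* We use induction on $L$, for all $i$ at once. If $L\le m$, then either $M_i(L-1)=S$ or $M_i(L-1)=M_i(L)$, and the claim is clear.

Let $L\ge m+1$, and let $z\in T_j(M_i(L-1))_d$ satisfy $\pi(z)=0$. By Lemma 4, we may assume that the row of $z$ is $0$ or $i-1$.

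*Case 1: $i=1$ or $i=m$.* Then $z$ has row $0$. By (17), it comes from $T_j(M_i(L-m-1)^\sigma)_{d-m}$. This group has row $-1$, which differs from $0$ because $m\ge3$. It vanishes by Lemma 4, so $z=0$.

*Case 2: $2\le i\le m-1$ and $z$ has row $0$.* The natural surjections give a commutative diagram whose rows are instances of (16):
$$\begin{array}{ccccccc}
0\to&M_{m+1-i}(L-1-i)^\sigma&\to&M_i(L-1)&\to&M_{i-1}(L-2)&\to0\\
&\downarrow&&\downarrow&&\downarrow\\
0\to&M_{m+1-i}(L-i)^\sigma&\to&M_i(L)&\to&M_{i-1}(L-1)&\to0 .
\end{array}$$
By induction and (18), both outer vertical maps are injective on $T$. Hence $z$ maps to zero in $T(M_{i-1}(L-2))$. So $z$ comes from some
$$y\in T_j(M_{m+1-i}(L-1-i)^\sigma)_{d-i+1}.$$

Let $y'$ be the image of $y$ under the left vertical map. It maps to $\pi(z)=0$, so it comes from $T_{j+1}(M_{i-1}(L-1))_d$. This group has row $m-2$. That is neither $0$ nor $i-2$, since $0\le i-2\le m-3$. The group therefore vanishes by Lemma 4. Thus $y'=0$, hence $y=0$ and $z=0$.

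*Case 3: $2\le i\le m-1$ and $z$ has row $i-1$.* Now use (16) with $i+1$ in place of $i$:
$$\begin{array}{ccccccc}
0\to&M_{m-i}(L-1-i)^\sigma&\to&M_{i+1}(L)&\to&M_i(L-1)&\to0\\
&\downarrow&&\downarrow&&\downarrow\\
0\to&M_{m-i}(L-i)^\sigma&\to&M_{i+1}(L+1)&\to&M_i(L)&\to0 .
\end{array}$$
Let $\partial$ denote the connecting maps. The left vertical map is injective on $T$ by induction and (18), and it sends $\partial z$ to $\partial\pi(z)=0$. So $\partial z=0$, and $z$ comes from $T_j(M_{i+1}(L))_d$.

This group has row $i-1$. That is not $0$, since $1\le i-1\le m-2$. It is not $i$ either, since $m\ge3$. The group vanishes by Lemma 4, so $z=0$. $\blacksquare$

Let $B_i(L;a)$ be the Hilbert series of $T(M_i(L))$. By Lemma 5, the long exact sequence of (17) breaks into short exact sequences. With (18), this gives
$$B_i(L;a)=B_i(L-1;a)+t\,a^mq^{L+m-i}(1+taq)\,B_i(L-m-1;aq)\qquad(L\ge m+1). \tag{19}$$
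The initial values are $1$ for $L<i$ and $1+ta^iq^i$ for $i\le L\le m$. They agree with (8).

It remains to check that $U_i$ satisfies (19). For $L\ge m+1$, the $k=0$ terms of $U_i(L;a)$ and $U_i(L-1;a)$ coincide. For $k\ge1$ and every integer $N$,
$${N\brack k}-{N-1\brack k}=q^{N-k}{N-1\brack k-1}.$$
Apply this with $N=L-mk$ and $N=L-i-mk$, and use
$$E(k)+L-(m+1)k=E(k-1)+m(k-1)+(L+m-i),$$
$$a^iq^{(2k+1)i}q^{-i}=(aq)^iq^{(2k-1)i},\qquad(-taq)_k=(1+taq)(-taq^2)_{k-1}.$$
It follows that the $k$-th term of $U_i(L;a)-U_i(L-1;a)$ equals $ta^mq^{L+m-i}(1+taq)$ times the $(k-1)$-st term of $U_i(L-m-1;aq)$. Hence $B_i=U_i$ for finite $L$. The Koszul complex stabilises in each bidegree as $L\to\infty$, which gives the case $L=\infty$.

Finally, take $i=m$ and $L=N+m$, and consider the two binomials in (8).

- The first is nonzero exactly for $k\le\lceil N/(m+1)\rceil$. Its terms have $d-j=(m-1)k$ and reach homological degree $2k$.
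- The second is nonzero exactly for $k\le\lfloor N/(m+1)\rfloor$. Its terms have $d-j=(m-1)(k+1)$ and reach homological degree $2k+1$.

Taking maxima gives the stated projective dimension and regularity. $\blacksquare$
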